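\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\og}{\overline g}
\newcommand{\on}{\overline\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\dd}{\,d}

\title[The full Riemannian Burnett closure]{The Full Riemannian Burnett Closure of the Prescribed Scalar Curvature Equation}
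\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be any smooth function on a connected manifold $M$ of dimension $n\geq3$. We find all limits, smooth or not, of smooth metrics with $\Scal=\kappa$ that converge locally uniformly and are locally bounded in $W^{1,p}$. For $2<p\leq\infty$, the set of limits is
\[
 \{g\in C^0\cap W^{1,p}_{\loc}:\ \Scal_g\in L^{p/2}_{\loc},\ \Scal_g\geq\kappa\}.
\]
The case $p=\infty$ is the Riemannian Burnett compactness class. For $1<p\leq2$, and in the H\"older and continuous classes, the only condition on the curvature is a local lower bound in the $C^0$ sense. The approximation can always be made uniform on $M$, so it preserves completeness. For $2\leq p<\infty$ it attains the least possible defect of the first derivatives.
\end{abstract}
\maketitle

\section{Introduction}

In Burnett's conjectures \cite{Burnett,HuneauLuk}, vacuum metrics converge locally uniformly while their first derivatives stay locally bounded, and the problem is to describe the limits. The Riemannian version replaces the vacuum equations by $\Scal_g=\kappa$. Wan \cite{Wan} proved that every smooth metric with $\Scal_g\geq\kappa$ is such a limit, when $\kappa$ is constant and either $M$ is closed or $\kappa\leq0$. A sequence in this compactness class, however, has in general only a locally Lipschitz limit. A theorem about smooth limits therefore describes part of the closure. Here we describe all of it, and we do the same for every Sobolev exponent $p>1$.

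Throughout, $M$ is a connected smooth manifold without boundary of dimension $n\geq3$, and $\kappa\in C^\infty(M)$. We write $\MM_\kappa(M)$ for the set of smooth metrics with $\Scal_g=\kappa$, and $\on$ for the connection of a smooth background metric $\og$. None of the notions or results in this introduction depends on $\og$.

\begin{definition}
Let $1<p\leq\infty$. Smooth metrics $g_i$ converge to a continuous Riemannian metric $g$ \emph{in the $p$-Burnett class} if $g_i\to g$ in $C^0_\loc$ and $\on g_i$ is bounded in $L^p_\loc$.
\end{definition}

For $g\in C^0\cap W^{1,2}_\loc$, put $\Gamma:=\nabla^g-\on$. The scalar curvature distribution of $g$ \cite{LeeLeFloch} acts on $\phi\in C_c^\infty(M)$ by
\begin{equation}\label{eq:distribution}
\begin{split}
 \langle\cS_g,\phi\rangle:=\int_M\Bigl[&-\bigl(g^{ab}\Gamma^c_{ab}-g^{ac}\Gamma^b_{ab}\bigr)\pr_c\phi\\
 &+g^{ab}\bigl((\Ric_{\og})_{ab}+\Gamma^c_{ad}\Gamma^d_{bc}-\Gamma^c_{ab}\Gamma^d_{cd}\bigr)\phi\Bigr]\dd\mu_g.
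\end{split}
\end{equation}
It equals $\Scal_g\dd\mu_g$ for smooth $g$, and it is continuous under strong convergence in $C^0_\loc\cap W^{1,2}_\loc$. If $\cS_g=f\dd\mu_g$ with $f\in L^q_\loc$, we write $\Scal_g=f\in L^q_\loc$.

\begin{theorem}\label{thm:main}
Let $2<p\leq\infty$. For a continuous metric $g$ on $M$, the following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is the limit in the $p$-Burnett class of a sequence $g_i\in\MM_\kappa(M)$.
\item[(ii)] $g\in W^{1,p}_\loc$, $\Scal_g\in L^{p/2}_\loc$, and $\Scal_g\geq\kappa$ almost everywhere.
\end{enumerate}
When they hold, the sequence can be chosen with $\sup_M|g_i-g|_g\to0$, hence complete if $g$ is complete. If $p<\infty$, one can require in addition that
\begin{equation}\label{eq:optimal}
 |\on(g_i-g)|_g\longrightarrow2\sqrt{\Scal_g-\kappa}\quad\text{in }L^p_\loc.
\end{equation}
This is optimal: every sequence as in \textup{(i)} satisfies, on every compact set $K$,
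\begin{equation}\label{eq:lower}
 \liminf_{i\to\infty}\|\on(g_i-g)\|_{L^p(K,g)}\geq2\,\|\Scal_g-\kappa\|_{L^{p/2}(K,g)}^{1/2}.
\end{equation}
\end{theorem}

For $p\leq2$ the integrability condition disappears. The answer then involves the weak lower bound suggested by Gromov's $C^0$-stability theorem \cite{Gromov,Bamler}.

\begin{definition}
A continuous metric $g$ has $\Scal_g\geq\kappa$ \emph{in the $C^0$ sense} if each point has a neighborhood on which $g$ is a uniform limit of smooth metrics $h_i$ with $\Scal_{h_i}\geq\kappa-1/i$.
\end{definition}

\begin{theorem}\label{thm:low}
A continuous metric $g$ on $M$ is a $C^0_\loc$-limit of metrics $g_i\in\MM_\kappa(M)$ if and only if $\Scal_g\geq\kappa$ in the $C^0$ sense. In that case one can arrange $\sup_M|g_i-g|_g\to0$, together with any one of the following.
\begin{enumerate}
\item[(a)] If $g\in C^{0,\alpha}_\loc$ with $0<\alpha<1$, then $g_i$ is bounded in $C^{0,\alpha}_\loc$.
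\item[(b)] If $g\in W^{1,p}_\loc$ with $1<p<2$, then $g_i\to g$ strongly in $W^{1,p}_\loc$.
\item[(c)] If $g\in W^{1,2}_\loc$, then $g_i\to g$ in the $2$-Burnett class, and
\[
 |\on(g_i-g)|_g^2\dd\mu_g\rightharpoonup4(\cS_g-\kappa\dd\mu_g)\quad\text{as Radon measures}.
\]
\end{enumerate}
\end{theorem}

The limit in (c) is the least possible, by Lemma~\ref{lem:defect}. The two theorems also give the strong closures.

\begin{corollary}
For $2<p<\infty$, the closure of $\MM_\kappa(M)$ in $C^0_\loc\cap W^{1,p}_\loc$ is the set of all weak solutions of $\Scal_g=\kappa$ in that space. For $1<p<2$, it is the set of all metrics in that space with $\Scal_g\geq\kappa$ in the $C^0$ sense.
\end{corollary}

In particular, Wan's observation that strong $W^{1,2}_\loc$-convergence preserves the equation fails for every smaller exponent.

The condition $\Scal_g\in L^{p/2}_\loc$ is invisible for smooth limits, but it is a real obstruction. The double of the Euclidean unit ball, $g=dr^2+(1-|r|)^2g_{S^{n-1}}$, is a Lipschitz metric on $S^n$. Rounding off the concave function $1-|r|$ shows that $\Scal_g\geq0$ in the $C^0$ sense, and $\cS_g$ is $4(n-1)$ times the area measure of the equator. So $g$ is a limit of scalar-flat metrics in the $p$-Burnett class exactly when $p\leq2$.

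We next compare with earlier work. Wan's theorem settled a conjecture of Huneau and Luk \cite[Conjecture~8.10]{HuneauLuk}. For $\kappa=0$, Chen and Ma \cite{ChenMa} made the approximation uniform on $M$ and found the sharp constant $4$ in (c). Touati and Wan \cite{TouatiWan} obtained uniform approximation for all $M$ and all smooth $\kappa$; for compact $M$, see also \cite{Exact}. These theorems concern smooth limits. They build on the almost-prescription theorem of Lohkamp \cite{Lohkamp} and its proof by Aliouane, Rifford, and Theilli\`ere \cite{ART}.

For nonsmooth metrics we use Simon's Ricci--DeTurck flow \cite{Simon}. Burkhardt-Guim \cite{BG} showed that on a closed manifold a constant lower bound in the $C^0$ sense is realized by global smooth approximations. Together with \cite{Wan}, this already gives the first sentence of Theorem~\ref{thm:low} for closed $M$ and constant $\kappa$. On closed manifolds, the flow preserves constant distributional lower bounds for continuous $W^{1,p}$ metrics. This is due to Jiang, Sheng, and Zhang \cite{JSZ} for $p>n$ and to Litzinger and Simon \cite{LS} for $p>2$; see also \cite{LLS}. We need a local version with two-sided control of the scalar curvature, and we prove it below. The new points are the characterization in Theorem~\ref{thm:main}, the sharp derivative bounds at nonsmooth limits, and the passage from a local lower bound to a uniform approximation on an open manifold, with no assumption at infinity.

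The proof goes as follows. Section~\ref{sec:first} bounds the curvature defect by the defect of the first derivatives. Section~\ref{sec:waves} shows that a circularly polarized wave attains this bound for a smooth metric with $\Scal>\kappa$. To solve the equation exactly, we let the amplitude of the wave depend on the unknown conformal factor. This gives the conformal equation a zeroth-order term as large as we wish.

It remains to smooth $g$ on all of $M$ without losing the lower bound. On an open manifold, the flow time has to tend to zero at infinity. In Section~\ref{sec:flow} we evaluate the Ricci flow at a time that varies from point to point, in the spirit of Yang's local flow \cite{Yang}. The resulting errors are absorbed by the scalar curvature that the flow itself produces. Section~\ref{sec:smoothing} removes the remaining small errors conformally. When $\kappa\equiv0$, this rests on an alternative: either the flow gains a power of $t$ in scalar curvature somewhere, or $g$ is isometric to a smooth Ricci-flat metric. Section~\ref{sec:proofs} concludes.

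We do not treat $p=1$. At $p=2$, we do not claim that the $C^0$ condition can be replaced by the distributional inequality.

\section{First-order compactness}\label{sec:first}

We write $\Delta_h=\dv_h\nabla$ and $c_n:=4(n-1)/(n-2)$. For $u>0$, the metric $u^{4/(n-2)}h$ has scalar curvature
\begin{equation}\label{eq:conformal}
 u^{-\frac{n+2}{n-2}}L_hu,\qquad L_h:=-c_n\Delta_h+\Scal_h.
\end{equation}

For smooth $g$ and $\kappa=0$, the next lemma is contained in \cite[Theorem~1.3]{ChenMa}.

\begin{lemma}\label{lem:defect}
If $g_i\in\MM_\kappa(M)$ converges to $g$ in the $2$-Burnett class and $0\leq\phi\in C_c^\infty(M)$, then
\[
 4\langle\cS_g-\kappa\dd\mu_g,\phi\rangle\leq\liminf_{i\to\infty}\int_M\phi\,|\on(g_i-g)|_g^2\dd\mu_g.
\]
\end{lemma}

\begin{proof}
Put $k_i:=g_i-g$, so that $\on k_i\rightharpoonup0$ in $L^2_\loc$. Let $Q_g(\on g)$ be the expression quadratic in $\Gamma$ in \eqref{eq:distribution}. In $\langle\cS_{g_i},\phi\rangle$ the coefficients converge uniformly, and the terms linear in $\on k_i$ tend to zero. Hence
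\[
 \int_M\kappa\phi\dd\mu_g=\langle\cS_g,\phi\rangle+\lim_{i\to\infty}\int_M\phi\,Q_g(\on k_i)\dd\mu_g.
\]
In a $g$-orthonormal frame, write $k_{ab,c}:=\on_ck_{ab}$, $D_a:=k_{ab,b}$, and $T_a:=k_{bb,a}$. Then
\begin{align*}
 Q_g(\on k)&=-\tfrac14|\on k|^2+\tfrac12k_{ab,c}k_{ac,b}-\tfrac12\langle D-\tfrac12T,T\rangle\\
 &=-\tfrac14|\on k|^2+\tfrac14|D|^2+\tfrac14|D-T|^2+\tfrac12(k_{ab,c}k_{ac,b}-k_{ab,b}k_{ac,c}).
\end{align*}
Take $k=k_i$ and work in a chart. Up to terms tending to zero in $L^1_\loc$, the last bracket is a combination, with fixed continuous coefficients, of expressions
\[
 \pr_cf\,\pr_bf'-\pr_bf\,\pr_cf'=\pr_c(f\pr_bf')-\pr_b(f\pr_cf'),
\]
where $f,f'$ are components of $k_i$. These are bounded in $L^1_\loc$ and tend to zero as distributions, hence as measures. Dropping the two nonnegative squares proves the lemma.
\end{proof}

The following definition lists what we require of a smoothing.

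\begin{definition}\label{def:regular}
Let $1<p\leq\infty$. A sequence of smooth metrics $h_i\to g$ in $C^0_\loc$ is \emph{$p$-regular} if the following implications hold.
\begin{enumerate}
\item[(R1)] If $g\in C^{0,\alpha}_\loc$, $0<\alpha\leq1$, then $h_i$ is bounded in $C^{0,\alpha}_\loc$.
\item[(R2)] If $p<\infty$ and $g\in W^{1,p}_\loc$, then $h_i\to g$ in $W^{1,p}_\loc$.
\item[(R3)] If $p>2$, $g\in W^{1,p}_\loc$, and $\Scal_g\in L^{p/2}_\loc$, then $\Scal_{h_i}$ is bounded in $L^{p/2}_\loc$, and converges there to $\Scal_g$ when $p<\infty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
A $p$-regular sequence $h_i$ stays $p$-regular under pullback by diffeomorphisms tending to the identity in $C^\infty_\loc$. It also stays $p$-regular under multiplication by $u_i^{4/(n-2)}$, if $u_i\to1$ and $\Delta_{h_i}u_i\to0$ in $C^0_\loc$.
\end{lemma}

\begin{proof}
The first assertion follows from the continuity of pullback on $L^q$, $q<\infty$. For the second, the $h_i$ are locally equicontinuous. The interior estimate for divergence-form equations with continuous coefficients therefore gives $u_i\to1$ in $W^{1,q}_\loc$ for all $q<\infty$, and so in $C^{0,\alpha}_\loc$ for all $\alpha<1$. If $h_i$ is bounded in $C^{0,1}_\loc$, then \cite[Theorem~9.11]{GT} gives $u_i\to1$ in $C^1_\loc$. This proves (R1) and (R2), and (R3) follows from \eqref{eq:conformal}.
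\end{proof}

\section{Scalar curvature decreasing families}\label{sec:waves}

We use a two-scale ansatz of the kind found in \cite{ART,Wan,ChenMa,TouatiWan}. With circular polarization, the length of the first derivative does not oscillate.

\begin{lemma}\label{lem:wave}
Let $h$ be a smooth metric on a coordinate domain $U$, and let $0\leq a\in C_c^\infty(U)$. There are smooth symmetric tensors $k_\lambda$, supported in $\supp a$, such that, as $\lambda\to\infty$,
\[
 |k_\lambda|_h+\bigl||\on k_\lambda|_h-2a\bigr|+\bigl|\Scal_{h+k_\lambda}-\Scal_h+a^2\bigr|=O(\lambda^{-1}).
\]
The map $(h,a)\mapsto k_\lambda$ is continuous in $C^\infty$. The estimate is uniform over compact families of pairs $(h,a)$ with $\supp a$ in a fixed compact set.
\end{lemma}

\begin{proof}
Put $\xi:=dx^n$. By Gram--Schmidt, choose $h$-orthonormal covectors $\theta^1,\theta^2$ orthogonal to $\xi$. Define
\[
 B(s):=(\theta^1\otimes\theta^1-\theta^2\otimes\theta^2)\cos s+(\theta^1\otimes\theta^2+\theta^2\otimes\theta^1)\sin s
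\]
and $k:=\sqrt2\,a\,(\lambda|\xi|_h)^{-1}B(\lambda x^n)$. Since $|B|^2=|B'|^2=2$, we have $|\on k|_h=2a+O(\lambda^{-1})$. Expanding the scalar curvature at $h$ gives
\[
 \Scal_{h+k}=\Scal_h+\dv\dv k-\Delta\tr k+\mathcal Q(k)+O(\lambda^{-1}),
\]
where $\mathcal Q$ is a universal combination of contractions of $k\otimes\nabla^2k$ and $\nabla k\otimes\nabla k$.

We have $\tr k=0$ and $k(\xi^\sharp,\cdot)=0$, so the phase is not differentiated in $\dv k$. Thus $\dv\dv k=\ell+O(\lambda^{-1})$, where $\ell=\ell_1\cos(\lambda x^n)+\ell_2\sin(\lambda x^n)$. The smooth functions $\ell_1,\ell_2$ are independent of $\lambda$ and supported in $\supp a$.

In $\mathcal Q(k)$, only the terms with both derivatives on the phase are larger than $O(\lambda^{-1})$. They can be read off from the model metric $dz^2+\gamma(z)$, whose scalar curvature is
\[
 -\tr(\gamma^{-1}\gamma'')+\tfrac34\tr\bigl((\gamma^{-1}\gamma')^2\bigr)-\tfrac14\bigl(\tr(\gamma^{-1}\gamma')\bigr)^2.
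\]
For $\gamma=I+k$ with $k$ trace-free, the quadratic part is $\langle k,k''\rangle+\frac34|k'|^2$. As $B''=-B$, this equals $-\frac14|k'|^2=-a^2$.

Finally, set $k_\lambda:=k-\bigl((n-1)\lambda^2|\xi|_h^2\bigr)^{-1}\ell\,h$. The added term is $O(\lambda^{-1})$ in $C^1$ and changes the scalar curvature by $-\ell+O(\lambda^{-1})$.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $h$ be a smooth metric on $M$ with $\rho:=\Scal_h-\kappa>0$, and let $0<\eps<1$. There are $\widehat h\in\MM_\kappa(M)$ and a set $E$ with $\mu_h(E)<\eps$ such that $|\widehat h-h|_h\leq\eps$ on $M$ and
\begin{equation}\label{eq:gradient}
\begin{aligned}
 |\on(\widehat h-h)|_h&\leq2\sqrt{(n+1)\rho}+\eps&&\text{on }M,\\
 \bigl||\on(\widehat h-h)|_h-2\sqrt\rho\bigr|&\leq\eps&&\text{on }M\setminus E.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Take a locally finite cover of multiplicity at most $n+1$ by precompact coordinate domains $U_j$, and compact sets $K_j\subset U_j$ that still cover $M$. Choose $\vartheta_j\in C_c^\infty(U_j;[0,\pi/2])$, equal to $\pi/2$ on $K_j$, such that $E:=\bigcup_j\{0<\vartheta_j<\pi/2\}$ has measure less than $\eps$. The functions $\psi_j:=\sin\vartheta_j\prod_{l<j}\cos\vartheta_l$ satisfy $\sum\psi_j^2=1$ and $\sum\psi_j\leq\sqrt{n+1}$. At a point outside $E$, exactly one of them is nonzero.

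Let $\mathcal H$ be the set of smooth metrics $h'$ with
\[
 |h'-h|_h\leq\tfrac12,\qquad|\on(h'-h)|_h\leq2\sqrt{(n+1)\rho}+1.
\]
It is bounded in $C^1_\loc$. Choose a smooth function $0<\sigma<\min\{\rho/4,\eps/2\}$. By the interior $W^{2,q}$ estimate, $q>n$, we can take $\sigma$ so small on each compact set that, for $h'\in\mathcal H$, the bounds $|w|\leq\sigma$ and $|c_n\Delta_{h'}w|\leq2\sigma$ on $M$ imply
\begin{equation}\label{eq:small-w}
 |dw|_h\leq1,\qquad|k|_h+|\on k|_h\leq\tfrac\eps2\quad\text{for }k:=\bigl((1+w)^{\frac4{n-2}}-1\bigr)h'.
\end{equation}
One more smallness condition on $\sigma$, depending only on $\rho$ and $\eps$, appears below. Next let $\omega:=\sum\omega_j\psi_j^2$. If the constants $\omega_j>0$ are small enough, then $0<\omega\leq\sigma$, $\omega\to0$ at infinity, and
\[
 |c_n\Delta_{h'}\omega|\leq\tfrac\sigma2\quad(h'\in\mathcal H),\qquad|\kappa|\,\bigl|(1+s)^{\frac4{n-2}}-1\bigr|\leq\sigma\quad(|s|\leq\omega).
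\]
Let $\mathcal P$ be the set of functions $v$ that are $1$-Lipschitz for $h$ and satisfy $|v|\leq\omega$. It is convex and compact in $C^0_\loc$. For $v\in\mathcal P$ define
\[
 f_v:=\kappa(1+v)^{\frac4{n-2}}+\frac{\sigma v}{\omega(1+v)},\qquad\text{so that }|f_v-\kappa|\leq3\sigma.
\]

We first prescribe $f_v$ approximately, for all $v$ at once. Let $a_{j,v}$ be $\psi_j$ times a mollification of $\sqrt{\Scal_h-f_v}$ in the chart $U_j$, at a radius independent of $v$. Starting from $h$, apply Lemma~\ref{lem:wave} successively with the amplitudes $a_{j,v}$. By compactness of $\mathcal P$, one frequency at each step serves for all $v$. With small radii and large frequencies, we obtain smooth metrics $h_v$, depending continuously on $v$ in $C^\infty_\loc$, such that
\[
 |h_v-h|_h\leq\sigma,\qquad|\Scal_{h_v}-f_v|\leq\sigma/4.
\]
The intermediate metrics may also be kept within $\sigma$ of $h$. The derivative of the $j$-th increment then has $h$-norm $2\psi_j\sqrt\rho$, up to an error $C(n)(\sqrt\sigma+\sigma\sqrt\rho)$. At most $n+1$ increments contribute at any point. So, for $\sigma$ small, $h_v$ satisfies \eqref{eq:gradient} with $\eps/2$ in place of $\eps$. In particular $h_v\in\mathcal H$.

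Now consider the linear equation
\begin{equation}\label{eq:linear}
 -c_n\Delta_{h_v}w+\frac\sigma\omega w=(1+v)(f_v-\Scal_{h_v}).
\end{equation}
The right side is at most $3\sigma/8$ in absolute value, while the operator applied to $\omega$ is at least $\sigma/2$. We solve the equation directly if $M$ is closed, and with zero boundary values along an exhaustion otherwise. This gives a solution $w\in W^{2,q}_\loc$ with $|w|\leq\omega$. It is unique by the maximum principle, since $\omega\to0$ at infinity. Moreover $|c_n\Delta_{h_v}w|\leq2\sigma$, so $w\in\mathcal P$ by \eqref{eq:small-w}. Interior estimates and uniqueness show that $v\mapsto w$ is continuous.

By the Schauder--Tychonoff theorem there is a fixed point $v$. For $u:=1+v$, equation \eqref{eq:linear} becomes $L_{h_v}u=\kappa u^{(n+2)/(n-2)}$. Since $h_v$ is smooth, so is $u$. By \eqref{eq:conformal} and \eqref{eq:small-w}, the metric $\widehat h:=u^{4/(n-2)}h_v$ has the required properties.
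\end{proof}

\section{Local smoothing by the Ricci--DeTurck flow}\label{sec:flow}

\subsection{Local flows}

Let $(N,\og)$ be closed and connected. The Ricci--DeTurck flow is
\[
 \pr_tg=-2\Ric_g+\mathcal L_Wg,\qquad W^c:=g^{ab}\Gamma^c_{ab}.
\]
We use the following result of Simon \cite{Simon}. If a smooth initial metric is within a small dimensional constant of $\og$, then the flow exists on an interval $[0,T]$ and
\begin{equation}\label{eq:simon}
 \tfrac12\og\leq g(t)\leq2\og,\qquad|\on^kg(t)|\leq C_kt^{-k/2}\quad(k\geq1).
\end{equation}
Here $T\leq1$ and each $C_k$ depend only on $n$, $k$, and bounds for the curvature of $\og$ and finitely many of its derivatives.

In this subsection, norms, distances, and integrals refer to $\og$. Put
\[
 \Box:=\pr_t-g^{ab}\on_a\on_b,\qquad b:=|\on g(t)|,\qquad R:=\Scal_{g(t)}.
\]
Constants $C_0$ depend only on $n$ and the exponents in use. The flow has the form
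\[
 \Box g=g^{-1}*g^{-1}*\on g*\on g+g^{-1}*g*\operatorname{Rm}_{\og};
\]
see \cite{Shi,Simon}. Hence
\begin{equation}\label{eq:evolution}
 |\Box\on g|\leq C_0\bigl(b|\on^2g|+b^3\bigr)+C(1+b),\qquad\Box R=2|\Ric|_{g(t)}^2.
\end{equation}
Also, as long as $|g(t)-\og|\leq\eps_0$ with $\eps_0$ small,
\begin{equation}\label{eq:closeness}
 \Box|g-\og|^2\leq-b^2+C.
\end{equation}
We only consider initial metrics within $\eps_0/2$ of $\og$. After decreasing $T$, the maximum principle gives $|g(t)-\og|\leq\eps_0$ on $[0,T]$.

We use the parabolic mean value inequality in the following form. If $u\geq0$ and $\Box u\leq Ct^{-1}u$ on $B(x,\sqrt t)\times[t/2,t]$, then \eqref{eq:simon} and scaling give
\begin{equation}\label{eq:mean}
 u(x,t)\leq C't^{-n/2}\sup_{t/2\leq s\leq t}\int_{B(x,\sqrt t)}u(\cdot,s).
\end{equation}
Define
\[
 \cA_tf(x):=t^{-n/2}\int_Ne^{-d(x,\cdot)/\sqrt t}f.
\]
These operators are uniformly bounded on every $L^q$, and they are dominated by the Hardy--Littlewood maximal function. The next proof uses a weight built from $|g-\og|^2$, a device familiar from \cite{Shi,Simon}.

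\begin{lemma}\label{lem:average}
Given $A\geq1$, let $\eps_0$ be small in terms of $n$ and $A$. Consider a flow with smooth initial metric, an open set $V\subset N$, and a smooth function $u>0$ on $V\times[0,T]$ with
\begin{equation}\label{eq:admissible}
 u\leq A_1t^{-A_1},\qquad\Box u\leq-\frac{|\on u|^2}{Au}+(Ab^2+A_1)u.
\end{equation}
For every compact $K\subset V$ and every $m\geq1$,
\[
 u(\cdot,t)\leq C\cA_t\bigl(1_Vu(\cdot,0)\bigr)+t^m\quad\text{on }K,\text{ for }0<t\leq t_*.
\]
Here $C$ depends only on $A$ and $\og$, and $t_*$ only on $A,A_1,m,K,V,\eps_0,\og$.
\end{lemma}

\begin{proof}
Constants $C_*$ may depend on the same data as $t_*$. Let $F:=(1+|g-\og|^2/\eps_0)u$. Then $u\leq F\leq2u$ and $|\on F|\leq2|\on u|+2bu$. By \eqref{eq:closeness} and \eqref{eq:admissible},
\begin{align*}
 \Box F&\leq-\frac{|\on u|^2}{Au}+\Bigl(2A-\frac1{\eps_0}\Bigr)b^2u+8b|\on u|+C_*u\\
 &\leq-\frac{|\on u|^2}{2Au}-\frac{b^2u}{2\eps_0}+C_*u.
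\end{align*}
Fix $x\in K$ and $t$. Take $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ near $K$, and put $\varphi:=\chi^Le^{-d(x,\cdot)/\sqrt t}$ and $y(s):=\int F(\cdot,s)\varphi$. Integration by parts gives
\[
 y'\leq\int\varphi\,\Box F+C_0\int(b\varphi+|\on\varphi|)(|\on u|+bu)\leq C\int u\frac{|\on\varphi|^2}\varphi+C_*y.
\]
In the last step we used the two negative terms in $\Box F$ and the smallness of $\eps_0$. Now
\[
 \frac{|\on\varphi|^2}{\varphi}\leq\frac{2\varphi}t+C_*\chi^{L-2}e^{-d(x,\cdot)/\sqrt t},
\]
and
\begin{equation}\label{eq:cutoff}
 \chi^{L-2}\leq s^{-1/2}\chi^L+s^{(L-2)/4}.
\end{equation}
Therefore $y'\leq(C/t+C_*s^{-1/2})y+C_*s^{(L-2)/4-A_1}$. For $L$ large and $t$ small, Gronwall's inequality yields $y(s)\leq Cy(0)+t^{m+n}$ on $[0,t]$. Now apply \eqref{eq:mean}.
\end{proof}

The first part of the next lemma is a form of the stability estimate of Koch and Lamm \cite{KochLamm}. Compare also \cite{BG}.

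\begin{lemma}\label{lem:stability}
Let $\eps_0$ be small in terms of $n$, and let $T$ be small.
\begin{enumerate}
\item[(a)] Two flows on $N$ with smooth initial metrics satisfy
\[
 \|g_1(t)-g_2(t)\|_{C^0}\leq C\|g_1(0)-g_2(0)\|_{C^0}.
\]
Hence smooth approximation defines a flow $g(t)$ from every continuous $g$ with $|g-\og|<\eps_0/2$. The approximating flows converge to it smoothly for $t>0$. As $t\to0$,
\begin{equation}\label{eq:little-o}
 \|g(t)-g\|_{C^0}\to0,\qquad t^{k/2}\|\on^kg(t)\|_{C^0}\to0\quad(k\geq1).
\end{equation}
\item[(b)] Suppose that two such flows, possibly on different closed manifolds, have the same background and the same initial metric on a common open set $U$. Then $g_1(t)-g_2(t)=O(t^m)$ in $C^k_\loc(U)$ for all $k,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=g_1-g_2$, and take $\Box$ with respect to $g_1$. Subtracting the equations and using \eqref{eq:simon} gives, for some constant $A$,
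\begin{equation}\label{eq:difference}
 \Box|w|^2\leq-|\on w|^2+At^{-1}|w|^2.
\end{equation}

(a) After a parabolic rescaling, $\og$ has injectivity radius at least one, and the curvature bounds entering $C_1,C_2$ are at most one. The constants in this paragraph are then dimensional for small $T$. Let $\varphi:=e^{-d(x,\cdot)/\sqrt t}$ and $B:=|\on g_1|+|\on g_2|$. Integrating \eqref{eq:closeness} against $\varphi$ gives
\[
 \int_0^t\!\!\int B^2\varphi\leq C(\eps_0^2+t)t^{n/2}.
\]
In divergence form, $\pr_sw=\on_a(g_1^{ab}\on_bw+Y^a)+Z$, with $|Y|\leq CB|w|$ and $|Z|\leq C(B|\on w|+(1+B^2)|w|)$. Hence
\[
 \frac d{ds}\int|w|^2\varphi\leq C\int(t^{-1}+B^2)|w|^2\varphi.
\]
Gronwall's inequality, \eqref{eq:difference}, and \eqref{eq:mean} give
\[
 \sup_{N\times[0,T]}|w|^2\leq C\sup_N|w(0)|^2+C(\eps_0^2+T)\sup_{N\times[0,T]}|w|^2,
\]
and the last term is absorbed. This estimate and \eqref{eq:simon} give the limit flow and its continuity at $t=0$. For the second limit in \eqref{eq:little-o}, interpolate between the $C^0$ and $C^{k+1}$ norms of $g(t)-g(s)$, and let first $t$ and then $s$ tend to zero.

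(b) Take $\chi\in C_c^\infty(U;[0,1])$, and first let the initial metrics be smooth and equal near $\supp\chi$. The equation determines the Taylor series in $t$, so $y:=\chi^L|w|^2$ vanishes to infinite order at $t=0$. By \eqref{eq:difference} and \eqref{eq:cutoff},
\[
 \Box y\leq At^{-1}y+C_L\chi^{L-2}|w|^2\leq(At^{-1}+C_Lt^{-1/2})y+C_Lt^{(L-2)/4}.
\]
For $L>4A$, the maximum principle applied to $t^{-A}y$ gives $y\leq C_Lt^{(L+2)/4}$. The constant does not depend on the initial metrics, so the bound passes to continuous ones. Interpolation with \eqref{eq:simon} bounds the derivatives.
\end{proof}

Now let $g$ be a continuous metric on $M$, and choose $\og$ with $|g-\og|\leq\eps_0/4$ on $M$. Given an open set $U\Subset M$, embed a neighborhood of $\overline U$ in a closed connected manifold $N$, by doubling a larger domain. Extend $\og$ to $N$, and let $\zeta$ be a cutoff supported in that neighborhood and equal to $1$ on $U$. We call the flow of $\og+\zeta(g-\og)$ a \emph{local flow of $g$ on $U$}. If $M$ is closed, we take $U=N=M$.

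\begin{proposition}\label{prop:flow}
Let $1<p\leq\infty$, let $\eps_0$ be small in terms of $n$ and $p$, and let $g(t)$ be a local flow of $g$ on $U$.
\begin{enumerate}
\item[(a)] As $t\to0$, the metrics $g(t)$ satisfy on $U$ the conclusion of each of \textup{(R1)--(R3)} whose hypothesis holds on $M$.
\item[(b)] Suppose that $\Scal_g\geq\kappa$ in the $C^0$ sense, or that $p>2$ and Theorem~\ref{thm:main}\textup{(ii)} holds. Then $R\geq\kappa-o(1)$, uniformly on compact subsets of $U$. If $\kappa\equiv0$, then on each such set $R\geq-t^m$ for every $m$ and all sufficiently small $t$.
\end{enumerate}
In particular, Theorem~\ref{thm:main}\textup{(ii)} implies $\Scal_g\geq\kappa$ in the $C^0$ sense.
\end{proposition}

\begin{proof}
We also write $g$ for the extended metric on $N$. We apply Lemma~\ref{lem:average} to smooth approximations of $g$ and pass to the limit. This is allowed because its constants do not depend on the initial metric.

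Let $1<q<\infty$, $\delta>0$, and let $Z_0$ be a smooth tensor. Put $Z:=\on g(t)-Z_0$ and $f:=(\delta^2+|Z|^2)^{1/2}$. By \eqref{eq:evolution},
\[
 |\Box Z|\leq C_0(b|\on Z|+b^2f)+C(Z_0,\delta)f.
\]
The Hessian of $Z\mapsto f^q$ is at least $q\min\{1,q-1\}f^{q-2}$. So $u=f^q$ satisfies \eqref{eq:admissible} on $N$ with $A=A(n,q)$. Taking $q=p$ and integrating the conclusion of the lemma, we find
\[
 \limsup_{t\to0}\|\on g(t)-Z_0\|_{L^p}\leq C\bigl(\|\on g-Z_0\|_{L^p}+\delta\bigr),
\]
with $C$ independent of $Z_0$ and $\delta$. This proves (R2).

Taking $q=2$, $Z_0=0$, and $\delta=1$ gives $\|\on g(t)\|_{L^\infty}\leq C(1+\|\on g\|_{L^\infty})$, which is (R1) for $\alpha=1$. If $g\in C^{0,\alpha}$, let $g_\ell$ be a mollification at scale $\ell$. This estimate and Lemma~\ref{lem:stability} give $|\on g_\ell(t)|\leq C\ell^{\alpha-1}$ and $|g(t)-g_\ell(t)|\leq C\ell^\alpha$. To compare the values of $g(t)$ at nearby points $x,y$, take $\ell=d(x,y)$. This proves (R1).

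We turn to the scalar curvature. Fix $r>1$ and a constant $c$. The function $f=\frac12\bigl(c-R+\sqrt{(c-R)^2+\delta^2}\bigr)$ satisfies $\Box f\leq0$. Next, \eqref{eq:evolution} gives
\[
 \Box\sqrt{1+R^2}\leq C_0(|\on^2g|^2+b^4)+C,\qquad\Box b^2\leq-|\on^2g|^2+C_0b^4+C.
\]
So, for a large dimensional constant $L$, the function $f=\sqrt{1+R^2}+L(1+b^2)$ satisfies $\Box f\leq(C_0b^2+C)f$. In both cases $f^r$ satisfies \eqref{eq:admissible} with $A=A(n,r)$. Letting $\delta\to0$, we obtain for smooth $g$, on compact subsets of any open set $V$,
\begin{align}
 (c-R)_+^r&\leq C\cA_t\bigl(1_V(c-\Scal_g)_+^r\bigr)+t^m,\label{eq:R-lower}\\
 |R|^r&\leq C\cA_t\bigl(1_V(1+|\Scal_g|+|\on g|^2)^r\bigr)+t^m.\label{eq:R-upper}
\end{align}

Suppose that $\Scal_g\geq\kappa$ in the $C^0$ sense. Near a given point, take the approximations from the definition, and patch them to smooth approximations on the rest of $N$. For a small neighborhood $V$, apply \eqref{eq:R-lower} with $r=2$ and $c=\inf_V\kappa$. In the limit, $(c-R)_+^2\leq t^m$ on compact subsets of $V$. This proves (b) in this case.

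Suppose instead that $g\in W^{1,p}_\loc$ and $\Scal_g\in L^{p/2}_\loc$, with $2<p<\infty$. We claim that the mollifications $g_\ell$ in a chart satisfy $\Scal_{g_\ell}\to\Scal_g$ in $L^{p/2}_\loc$. Write
\[
 \sqrt{\det g}\,\Scal_g=\pr(a(g)\pr g)+F(g,\pr g),
\]
with $F$ quadratic in $\pr g$. Both $F(g_\ell,\pr g_\ell)$ and the mollification of $F(g,\pr g)$ converge to $F(g,\pr g)$ in $L^{p/2}_\loc$. The remaining difference is
\[
 \pr\bigl(a(g)\pr g_\ell-(a(g)\pr g)_\ell\bigr)+\pr\bigl((a(g_\ell)-a(g))\pr g_\ell\bigr).
\]
Friedrichs' lemma \cite[Lemma~2.3]{Lions} states that $\pr(aw_\ell-(aw)_\ell)\to0$ in $L^{p/2}$ for $a\in W^{1,p}$ and $w\in L^p$. This handles the first term. The second tends to zero because, locally in $L^p$, we have $\pr(a(g_\ell)-a(g))\to0$, $a(g_\ell)-a(g)=O(\ell)$, and $\pr^2g_\ell=o(\ell^{-1})$. The claim follows.

Fix $1<r<p/2$. By the claim, \eqref{eq:R-lower} and \eqref{eq:R-upper} hold for $g$ itself on small balls $V\Subset U$. For $p=\infty$ they hold with $r=2$, by the case $p=6$. The first inequality gives (b) as before. The second, together with the maximal theorem, shows that $\sup_{t\leq t_*}|R|\in L^{p/2}$ on compact sets. This proves (R3) for $p=\infty$.

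For $p<\infty$, take $c=\Scal_g(x)$ in \eqref{eq:R-lower} at an $L^r$-Lebesgue point $x$. This gives $\liminf_{t\to0}R\geq\Scal_g$ almost everywhere, so $(\Scal_g-R)_+\to0$ in $L^1_\loc$ by dominated convergence. By (R2) and \eqref{eq:distribution}, $\int(R-\Scal_g)\phi\dd\mu_g\to0$ for every test function $\phi$. Hence $R\to\Scal_g$ in $L^1_\loc$, and then in $L^{p/2}_\loc$ by domination.
\end{proof}

\subsection{Varying the time along the manifold}

In this subsection $\Scal_g\geq\kappa$ in the $C^0$ sense, and $g(t)$ is a fixed local flow on $U$. Curvature norms and $\nabla$ refer to the evolving metric. For quantities evaluated at time $t$, we write $A\lessapprox B$ if $A\leq C_\eta t^{-\eta}B$ for every $\eta>0$.

Fix an open set $U_0\Subset U$. We use two choices of a function $P$. The first is $P:=R+a$, for a large constant $a$. The second, available when $\kappa\equiv0$, is $P:=R+2t^m$ with $m\geq1$. By Proposition~\ref{prop:flow}, on $U_0$ and for small $t$,
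\[
 P\geq t^m,\qquad\Box P\geq2|\Ric|^2,
\]
where $m=0$ for the first choice.

\begin{lemma}\label{lem:gain}
On compact sets $K\subset U_0$, for both choices of $P$ and all $k\geq0$,
\begin{equation}\label{eq:gain}
 t^{1/2}|\nabla R|\lessapprox P,\qquad t^{(k+1)/2}|\nabla^k\Ric|\lessapprox P^{1/2},\qquad\int_KP\dd\mu_{g(t)}\lessapprox1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,t)$ and rescale parabolically, in $\og$-normal coordinates, so that this point becomes $(0,1)$. By \eqref{eq:simon}, the rescaled metric, its Ricci tensor $\widetilde\Ric$, and $\widetilde P:=tP$ have bounded space-time derivatives of every order on $B_1\times[\frac12,1]$.

For small $r$, let $Q_r:=B_r\times[1-2r^2,1-r^2]$. The Dirichlet heat kernel of the rescaled operator on $B_{2r}$, from a point of $Q_r$ to $(0,1)$, is at least $cr^{-n}$. Since $\widetilde P\geq0$, comparison gives
\[
 \frac1{|Q_r|}\int_{Q_r}\bigl(\widetilde P+r^2|\widetilde\Ric|^2\bigr)\leq C\widetilde P(0,1).
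\]
All norms on the polynomials of degree less than $\ell$ are equivalent. So Taylor's theorem gives, for any $F$ with bounded derivatives and any $\ell>k$,
\[
 r^k|\pr_x^kF(0,1)|\leq C_\ell\Bigl(\frac1{|Q_r|}\int_{Q_r}|F|+r^\ell\Bigr).
\]
Take $r=t^\eta$ and $\ell\eta\geq m+1$, so that $r^\ell\leq\widetilde P(0,1)\leq C$. We obtain
\[
 t^{3/2}|\nabla R|\leq Cr^{-1}tP,\qquad t^{1+k/2}|\nabla^k\Ric|\leq Cr^{-k-1}(tP)^{1/2}.
\]
Since $\eta$ is arbitrary, the first two estimates follow.

For the third, let $\zeta:=(r_0^2-|x|^2)_+$ on a coordinate ball compactly contained in $U_0$, and put $\phi:=\zeta^3$. Using $\pr_t\dd\mu=(\dv W-R)\dd\mu$, we get
\[
 \frac d{dt}\int P\phi\dd\mu\geq\int P\bigl(\Delta\phi-W\phi-R\phi\bigr)\dd\mu.
\]
As $d\zeta\neq0$ on the boundary of the ball,
\[
 \Delta\phi-W\phi\geq c\zeta|d\zeta|^2-C\zeta^2-C(1+b)\zeta^2|d\zeta|\geq-C(1+b^2)\phi.
\]
By \eqref{eq:little-o}, $b^2+|R|=o(1/t)$. Integrating from $t$ to a fixed time gives $\int P\phi\dd\mu\lessapprox1$.
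\end{proof}

The next lemma joins two times of the flow across a fixed region. No bound on their ratio is required.

\begin{lemma}\label{lem:transition}
Let $K\subset O\Subset U$, with $K$ compact and $O$ open. For small $t$ and $0<t'\leq t$, there is a smooth metric $h$, equal to $g(t)$ near $K$ and to $g(t')$ outside a compact subset of $O$, such that
\begin{equation}\label{eq:transition}
 \sup_O|h-g|_g+\|(\kappa-\Scal_h)_+\|_{L^n(O)}\longrightarrow0
\end{equation}
as $t\to0$, uniformly in $t'$. If $\kappa\equiv0$, there is also a smooth vector field $X$, compactly supported in $O\setminus K$, with $\|X\|_{L^{2n}}\to0$ in the same sense. For every $m$ and all sufficiently small $t$, it satisfies
\begin{equation}\label{eq:div-form}
 \Scal_h\geq\dv_hX+|X|_h^2-2t^m\quad\text{on }O.
\end{equation}
\end{lemma}

\begin{proof}
Take $U_0\supset\overline O$. Choose $\chi_0\in C_c^\infty(O;[0,1])$ equal to $1$ near $K$, and set $\chi:=\exp(1-1/\chi_0)$, extended by zero. The first two derivatives of $\chi$ are bounded by $C_\eta\chi^{1-\eta}$ for every $\eta\in(0,1)$.

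Let $\Phi_s$ solve $\pr_s\Phi_s=-W\circ\Phi_s$ with $\Phi_T=\mathrm{id}$. Then $G(s):=\Phi_s^*g(s)$ is a Ricci flow. Since $|W|\leq Cs^{-1/2}$, each $\Phi_s$ moves points by at most $C\sqrt T$. Decrease $T$ so that $\chi=1$ near every $\Phi_s^{-1}(K)$, so that all the sets $\Phi_s(\supp\chi)$ lie in one compact subset of $O$, and so that $R+a\geq1$ on $U_0\times(0,T]$. Since $|\Ric|=o(1/s)$,
\begin{equation}\label{eq:distortion}
 G(s)\lessapprox G(T),\qquad G(T)\lessapprox G(s).
\end{equation}
Define
\[
 \tau:=t'+(t-t')\chi,\qquad H(y):=G(y,\tau(y)),\qquad\Theta(y):=\Phi_{\tau(y)}(y).
\]
From now on, flow quantities are evaluated at $(y,\tau(y))$, and $\lessapprox$ refers to the time $\tau$. The first two $G(T)$-derivatives of $\tau$ are $\lessapprox\tau$, uniformly in $t,t'$.

We have $d\Theta=d\Phi_\tau-W\otimes d\tau$. The first term is an isometry from $H$ to $g(\tau)$, and the norm of the second is $\lessapprox\tau^{1/2}$. For small $t$, the map $\Theta$ is thus a local diffeomorphism of $N$. It is homotopic to the identity, hence a diffeomorphism. The metric $h:=\Theta_*H$ converges uniformly to $g$, and it equals $g(t)$ and $g(t')$ where required. By Proposition~\ref{prop:flow}(b), it remains to estimate $\Scal_H$ on $\supp\chi$.

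Let $S:=\pr_sG=-2\Ric$ and $\pi:=S-(\tr S)G$. The contracted Bianchi identity gives $\dv\pi=dR$. Fix $y_0$ and put $k:=H-G(\tau(y_0))$. At $y_0$ we have $k=0$, $\nabla k=d\tau\otimes S$, and
\[
 \nabla_a\nabla_bk=(\nabla_a\nabla_b\tau)S+\tau_a\nabla_bS+\tau_b\nabla_aS+\tau_a\tau_b\,\pr_sS.
\]
Also $\Scal_H-R=\dv\dv k-\Delta\tr k+O(|\nabla k|^2)$ at $y_0$. Therefore
\begin{equation}\label{eq:graph}
\begin{split}
 \Scal_H-R={}&\langle\pi,\nabla^2\tau\rangle+2\langle\nabla R,\nabla\tau\rangle\\
 &+(\pr_s\pi)(\nabla\tau,\nabla\tau)+O(|\Ric|^2|d\tau|^2).
\end{split}
\end{equation}
Let $X_0:=\pi(\nabla\tau,\cdot)^\sharp$. Its $H$-divergence is given by the right side of \eqref{eq:graph}, with the coefficient $2$ replaced by $1$. Hence
\begin{equation}\label{eq:graph-div}
 \Scal_H=R+\dv_HX_0+\langle\nabla R,\nabla\tau\rangle+O(|\Ric|^2|d\tau|^2).
\end{equation}

Take $P=R+a\geq1$, and define on $\supp\chi$
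\begin{align*}
 Y(y)&:=\tau|\Ric|(y,\tau)+\tau^{1/2}\int_\tau^T|\nabla\Ric|(y,s)\dd s,\\
 D(y)&:=\int_0^Ts^{-3/4}P(y,s)^{1/2}\dd s.
\end{align*}
By the last estimate in \eqref{eq:gain} and by \eqref{eq:distortion}, $D$ is integrable for $G(T)$. Since $\pr_s\Ric=\Delta\Ric+\operatorname{Rm}*\Ric$, the second estimate in \eqref{eq:gain} gives $|\pr_s\Ric|\lessapprox s^{-3/2}P^{1/2}$, as well as $|\nabla\Ric|\lessapprox s^{-1}P^{1/2}$. Integrating over $[\tau,T]$, we get $Y\lessapprox\tau^{1/4}(1+D)$. Also $Y\leq C$, by \eqref{eq:simon}. So for a fixed small $\eta$, the function $Y_1:=\tau^{-\eta}Y$ satisfies
\begin{equation}\label{eq:Y}
 \int_{\supp\chi}Y_1^{2n}\dd\mu_H\leq Ct^{1/8}\int_{\supp\chi}(1+D)\dd\mu_{G(T)}\longrightarrow0.
\end{equation}

The time derivative of the connection is bounded by $C|\nabla\Ric|$. Hence $|\nabla^2\tau|\lessapprox\tau+\tau^{1/2}Y$. Inserting this and \eqref{eq:gain} into \eqref{eq:graph} gives
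\[
 |\Scal_H-R|\leq C\tau^{1/4}P+CP^{1/2}Y_1.
\]
For any $\theta\in(0,1)$ and small $t$, it follows that
\[
 \Scal_H\geq(1-\theta)R-\theta a-C\theta^{-1}Y_1^2.
\]
We have $R\geq\kappa\circ\Theta-o(1)$. By \eqref{eq:Y}, the upper limit of the $L^n$ norm in \eqref{eq:transition} is at most $C\theta$. This proves \eqref{eq:transition}.

Finally, let $\kappa\equiv0$ and $X:=\Theta_*X_0$. Since $|X_0|\leq CY_1$, we have $\|X\|_{L^{2n}}\to0$. Now use \eqref{eq:gain} with $P=R+2\tau^m$. It shows that $|X_0|^2$ and the last two terms of \eqref{eq:graph-div} are $\lessapprox\tau^{1/2}P$ in absolute value. For small $t$, therefore,
\[
 \Scal_H-\dv_HX_0-|X_0|^2\geq R-P\geq-2t^m.\qedhere
\]
\end{proof}

\section{Global smoothing}\label{sec:smoothing}

This section proves the following statement.

\begin{proposition}\label{prop:smoothing}
Let $g$ be a continuous metric on $M$ with $\Scal_g\geq\kappa$ in the $C^0$ sense, and let $1<p\leq\infty$. There is a $p$-regular sequence $h_i$ with $\sup_M|h_i-g|_g\to0$ such that, for each $i$, either $\Scal_{h_i}>\kappa$ on $M$ or $\Scal_{h_i}\equiv\kappa$.
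\end{proposition}

We begin with two conformal corrections. The first spreads a compactly supported surplus of curvature over the whole manifold.

\begin{lemma}\label{lem:spread}
Given $g$, a compact set $K$, and $\eps>0$, there is a continuous function $\delta>0$ on $M$ with the following property. Let $h$ be smooth with $g/2\leq h\leq2g$, let $\beta\in C^\infty(M;[0,1])$ be supported in $K$, and put $e:=(\kappa+\beta-\Scal_h)_+$. If
\begin{equation}\label{eq:surplus}
 \|e/\delta\|_{L^n(M,g)}<\Bigl(\int_M\beta\dd\mu_g\Bigr)^2,
\end{equation}
then there is a smooth $u>0$ such that $|u-1|\leq\eps$ on $M$, $|\Delta_hu|\leq e+\eps$ on $K$, and $u^{4/(n-2)}h$ has scalar curvature greater than $\kappa$.
\end{lemma}

\begin{proof}
Enlarge $e$ by less than $\eps/2$ to a smooth function that still satisfies \eqref{eq:surplus}. Fix a smooth $\Lambda\geq1+4|\kappa|$, a small constant $a\leq1/2$, and $a_j:=2^{-j}a$. Suppose that $M$ is open. Take an exhaustion $K\subset\Omega_1\Subset\Omega_2\Subset\cdots$ by connected smooth domains, and a locally finite partition of unity $\phi_j\in C_c^\infty(\Omega_j)$. With zero boundary values on $\pr\Omega_{j+1}$, solve
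\[
 (-c_n\Delta_h+\Lambda)z_j'=\beta,\qquad(-c_n\Delta_h+\Lambda)z_j''=\phi_je.
\]
The constants below are independent of $h,\beta,e$. We have $0\leq z_j'\leq1$, and $0\leq z_j''\leq C_j\|\phi_je\|_{L^n}$ by \cite[Theorem~8.16]{GT}.

Test the first equation with a fixed cutoff equal to $1$ on $K$. The Cauchy--Schwarz inequality for the energy form gives
\[
 \Bigl(\int\beta\Bigr)^2\leq C\int\beta z_j'\leq C\int_Kz_j'.
\]
The weak Harnack inequality \cite[Theorem~8.18]{GT}, applied along chains of balls, then gives $z_j'\geq C_j^{-1}(\int\beta)^2$ on $\overline\Omega_j$. We can therefore choose $\delta$ so that \eqref{eq:surplus} implies $z_j:=a_jz_j'-z_j''>0$ on $\overline\Omega_j$ for all $j$.

Let $F_j$ be a smooth convex function that vanishes on a neighborhood of $(-\infty,0]$ and has $F_j'=1$ on $[\min_{\overline\Omega_j}z_j,\infty)$. Then $v_j:=F_j(z_j)$ belongs to $C_c^\infty(\Omega_{j+1})$, satisfies $0\leq v_j\leq a_j$, and is positive on $\Omega_j$. Since $F_j(z)\leq zF_j'(z)$,
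\[
 c_n\Delta_hv_j\geq F_j'(z_j)(\Lambda z_j-a_j\beta+\phi_je)\geq\Lambda v_j-a_j\beta+\phi_je.
\]
Near a fixed compact set and for large $j$, the difference $v_j-z_j$ is constant, $0<z_j\leq a_j$, and $(-c_n\Delta_h+\Lambda)z_j=a_j\beta$. Interior estimates show that $v:=\sum v_j$ converges in $C^\infty_\loc$. We have $0<v\leq a$ on $M$, and $|c_n\Delta_hv-e|\leq a(1+\Lambda)$ on $K$. For $u:=1-v$,
\[
 L_hu\geq\Lambda v-a\beta+e+(\kappa+\beta-e)u\geq\Lambda v+\kappa u>\kappa u^{\frac{n+2}{n-2}},
\]
because $|u-u^{(n+2)/(n-2)}|\leq4v$. A small $a$, depending only on $K$, $\Lambda$, and $\eps$, gives the stated bounds. If $M$ is closed, use a single term and solve the equations on $M$.
\end{proof}

The second correction removes the divergence term in \eqref{eq:div-form} without any loss of curvature. The use of Neumann eigenfunctions along an exhaustion follows \cite[Section~3]{ChenMa}.

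\begin{lemma}\label{lem:divergence}
Given $g$, a nonempty open set $O\Subset M$, and $\eps>0$, there is $\eta>0$ with the following property. If $h$ is smooth with $g/2\leq h\leq2g$, and $X\in C_c^\infty(O;TM)$ satisfies $\|X\|_{L^{2n}}\leq\eta$, then some smooth $u>0$ on $M$ satisfies
\[
 |u-1|\leq\eps,\qquad0\leq-c_n\Delta_hu+(\dv_hX+|X|_h^2)u\leq\eps.
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\zeta\in C_c^\infty(O;[0,1])$ and connected open sets $O\Subset O'\Subset O''\Subset M$. On a connected precompact smooth domain $\Omega\supset O''$, minimize
\[
 \int_\Omega\bigl((c_n-1)|\nabla u|^2+|\nabla u-uX|^2\bigr)\dd\mu_h
\]
subject to $\int\zeta u^2\dd\mu_h=1$. Testing with a constant shows that the minimum $\lambda$ satisfies $0\leq\lambda\leq C\eta^2$. A positive minimizer, rescaled so that $\max u=1$, satisfies the Neumann condition and
\[
 -c_n\Delta_hu+(\dv_hX+|X|^2)u=\lambda\zeta u,\qquad\int_\Omega|\nabla u|^2\dd\mu_h\leq C\eta^2.
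\]
It is harmonic outside a compact subset of $O$, so it attains its maximum and minimum on $\overline O$.

Write $u\dv X=\dv(uX)-\langle X,\nabla u\rangle$. The De Giorgi--Nash estimate with first-order coefficients in $L^{2n}$ and zeroth-order coefficient in $L^n$ \cite{Stampacchia} gives a H\"older bound for $u$ on $\overline{O'}$, uniformly in $h$, $\Omega$, and $\eta\leq1$. Together with the energy bound and Arzel\`a--Ascoli, this shows that the oscillation of $u$ on $\overline O$, and so on $\Omega$, tends to zero with $\eta$. Now let $\Omega$ exhaust $M$ and pass to a subsequence.
\end{proof}

\subsection{Patching the local flows}\label{sec:patch}

Fix a compact set $K$. Suppose that $M$ is open, and take an exhaustion $K\subset\Omega_0\Subset\Omega_1\Subset\cdots$ by smooth domains. Let $g^j(t)$ be a local flow on $\Omega_{2j+3}$. Given small times $t_0\geq t_1\geq\cdots>0$, define a smooth metric $h$ on $M$ as follows.
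\begin{itemize}
\item On $\Omega_0$, let $h=g^0(t_0)$.
\item On $\Omega_{2j+1}\setminus\Omega_{2j}$, pass from $g^j(t_j)$ to $g^j(t_{j+1})$ by Lemma~\ref{lem:transition}.
\item On $\Omega_{2j+2}\setminus\Omega_{2j+1}$, pass from $g^j(t_{j+1})$ to $g^{j+1}(t_{j+1})$ with a fixed cutoff.
\end{itemize}
By Lemma~\ref{lem:stability}(b), the last step changes the metric and its scalar curvature by $O(t_{j+1})$. In the second step, the errors tend to zero with $t_j$, whatever the value of $t_{j+1}$. Thus, for any continuous $\delta>0$, the quantities
\begin{equation}\label{eq:patch}
 \sup_M|h-g|_g,\qquad\sup_K(\kappa-\Scal_h)_+,\qquad\|(\kappa-\Scal_h)_+/\delta\|_{L^n(M,g)}
\end{equation}
are as small as we wish, once each $t_j$ is below a suitable threshold. Their parts over $M\setminus\Omega_1$ can be made arbitrarily small with $t_0$ fixed. If $M$ is closed, we simply take $h=g^0(t_0)$, where $g^0$ is the flow on $M$.

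To construct $h_i$, we let $K=K_i$ run through a compact exhaustion, put $\eps=1/i$, and take $i$ large. By Lemma~\ref{lem:stability}(b), we may take $t_0\leq1/i$ so small that, on each $K_l$ with $l\leq i$, the metric $h$ differs from the first flow of stage $l$, at time $t_0$, by at most $1/i$ in $C^2$ and in scalar curvature. By Proposition~\ref{prop:flow}(a), the patched metrics then form a $p$-regular sequence. The pullbacks and conformal changes below keep it $p$-regular, by Lemma~\ref{lem:regular}.

\subsection{The case \texorpdfstring{$\kappa\not\equiv0$}{of nonzero kappa}}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing} when $\kappa\not\equiv0$]
Suppose first that $\kappa$ is not constant. Fix $0\leq\zeta\in C_c^\infty(M)$ with $\zeta\on\kappa\not\equiv0$, and let $\Psi_s$ be the flow of $\zeta\on\kappa$. We may assume $\supp\zeta\subset K$. Fix a small $s\in(0,1/i)$ and put $\beta:=\kappa\circ\Psi_s-\kappa$. Then $0\leq\beta\leq1$, $\beta\not\equiv0$, and $\supp\beta\subset K$. Moreover,
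\[
 (\kappa+\beta-\Scal_{\Psi_s^*h})_+=(\kappa-\Scal_h)_+\circ\Psi_s.
\]
By \eqref{eq:patch}, we can choose the times so that Lemma~\ref{lem:spread} applies to $\Psi_s^*h$, with $e\leq1/i$ on $K$. Let $h_i$ be the resulting conformal metric.

If $\kappa$ is a nonzero constant, choose $c$ within $1/i$ of $1$ such that $\kappa/c>\kappa$. Argue in the same way with $ch$ in place of $\Psi_s^*h$, and with a nonzero bump function $0\leq\beta\leq\min\{1,\kappa/c-\kappa\}$ supported in $K$.
\end{proof}

\subsection{The case \texorpdfstring{$\kappa\equiv0$}{kappa = 0}}

Here neither scaling nor diffeomorphisms create a surplus, so it has to come from the flow.

\begin{proof}[Proof of Proposition~\ref{prop:smoothing} when $\kappa\equiv0$]
Consider the condition
\begin{equation}\label{eq:flat}
 \sup_{K'}|R(\cdot,t)|=O(t^m)\quad\text{for every compact }K'\subset M\text{ and every }m.
\end{equation}
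By Lemma~\ref{lem:stability}(b), it does not depend on the local flow used near $K'$.

\emph{Suppose that \eqref{eq:flat} fails} for some $K'$, which we may assume lies in the interior of $K$. By Proposition~\ref{prop:flow}(b), there are an exponent $m_0$ and arbitrarily small times $t_0$ with $\max_{K'}\Scal_{g^0(t_0)}\geq t_0^{m_0}$. Since $|\nabla R|\leq Ct^{-3/2}$, the scalar curvature is at least $t_0^{m_0}/2$ on a ball of radius $t_0^{m_0+2}$. So there is $\beta\in C^\infty(M;[0,1])$, supported in $K$, with
\[
 \Scal_h\geq2\beta\quad\text{on }\supp\beta,\qquad\int_M\beta\dd\mu_g\geq t_0^{m_1},
\]
where $m_1$ depends only on $m_0$ and $n$.

Put $m:=2m_1+1$, and let $X$ be the vector field of Lemma~\ref{lem:transition} for the first transition. If $M$ is closed, put $X:=0$ and $\Omega_1:=M$. By \eqref{eq:div-form},
\[
 \Scal_h\geq\dv_hX+|X|_h^2+2\beta-e_0,
\]
where $e_0:=2t_0^m$ on $\Omega_1$ and $e_0:=(-\Scal_h)_+$ elsewhere. For small $t_0$, Lemma~\ref{lem:divergence} with $O=\Omega_1$ gives a conformal metric $h'=u^{4/(n-2)}h$ with $\Scal_{h'}\geq\beta-2e_0$. On $K$ we have $|\Delta_hu|\leq\eps$, because $X$ vanishes near $K$.

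The function $\delta$ of Lemma~\ref{lem:spread} does not depend on the times. Choosing first $t_0$ and then $t_1,t_2,\ldots$ small, we get
\[
 \|2e_0/\delta\|_{L^n(M,g)}\leq Ct_0^m<t_0^{2m_1}.
\]
So Lemma~\ref{lem:spread} applies to $h'$, and it gives $h_i$ with $\Scal_{h_i}>0$.

\emph{Suppose that \eqref{eq:flat} holds.} We construct Ricci-flat metrics $h_i$. Take a local flow on $U$, and let $\Phi_t$ and $G(t)$ be as in the proof of Lemma~\ref{lem:transition}. By \eqref{eq:little-o}, $\Phi_t$ converges uniformly to a continuous surjection $\Phi_0$, with $d(\Phi_t,\Phi_0)=o(\sqrt t)$. Lemma~\ref{lem:gain}, with $P=R+2t^m$ and $m$ arbitrary, shows that all the tensors $\nabla^k\Ric$ vanish to infinite order as $t\to0$, locally uniformly on $U$. Integrating $\pr_tG=-2\Ric$, we see that $G(t)$ converges in $C^\infty_\loc$ on $U':=\Phi_0^{-1}(U)$, faster than any power of $t$, to a Ricci-flat metric $G_0$.

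Each $\Phi_t$ is an isometry from $G(t)$ to $g(t)$, so
\[
 d_g(\Phi_0(y),\Phi_0(y'))=\lim_{t\to0}d_{G(t)}(y,y'),
\]
with distances measured in $N$. The limit is positive for distinct points of $U'$, and it equals $d_{G_0}(y,y')$ for nearby points. Hence $\Phi_0:U'\to U$ is a homeomorphism that locally preserves distances.

On any compact subset of $U$, the metric $\widetilde g(t):=(\Phi_t)_*G_0$ is defined for small $t$. It is Ricci-flat, and it differs from $g(t)$ by $O(t^m)$ in every $C^k$ norm. The map $J_t:=\Phi_t\circ\Phi_0^{-1}$ locally preserves distances from $g$ to $\widetilde g(t)$, and it moves points by $o(\sqrt t)$.

If $M$ is closed, take $h_i:=\widetilde g(t_0)$. Otherwise, repeat the patching of Section~\ref{sec:patch} with $\widetilde g^j$ in place of $g^j$. To pass from $\widetilde g^j(t_j)$ to $\widetilde g^j(t_{j+1})$, use $\Theta_*G_0$ in place of $\Theta_*H$. This metric is Ricci-flat and uniformly close to $g$.

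To pass from $\widetilde g^j(t)$ to $\widetilde g^{j+1}(t)$, where $t=t_{j+1}$, consider $I:=J^{j+1}_t\circ(J^j_t)^{-1}$ near $\overline\Omega_{2j+2}$. By the Myers--Steenrod theorem, $I$ is smooth and $I^*\widetilde g^{j+1}(t)=\widetilde g^j(t)$. Its differential is bounded. The transformation law for Christoffel symbols and \eqref{eq:simon} give $|\pr^2I|\leq Ct^{-1/2}$. Since $I$ moves points by $o(\sqrt t)$, interpolation shows that $I\to\mathrm{id}$ in $C^1$. Using a fixed cutoff and $\og$-geodesics, deform $I$ to a map $\widetilde I$ that equals $I$ near $\pr\Omega_{2j+1}$ and the identity near $\pr\Omega_{2j+2}$. Then $\widetilde I\to\mathrm{id}$ in $C^1$. So $\widetilde I^*\widetilde g^{j+1}(t)$ is a Ricci-flat metric, uniformly close to $g$, that joins the two pieces.

The resulting metric $h_i$ is Ricci-flat on $M$, and $\sup_M|h_i-g|_g\leq1/i$ if the times are small. On $K_i$ it differs from $g^0(t_0)$ by an arbitrarily small amount in $C^2$ and in scalar curvature. Hence the sequence is $p$-regular.
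\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:low}}\label{sec:proofs}

Suppose that $\Scal_g\geq\kappa$ in the $C^0$ sense. Fix $p\in(1,\infty]$, $\alpha\in(0,1)$, and a compact exhaustion $K_i$. Let $h_i$ be given by Proposition~\ref{prop:smoothing}, and put $\rho_i:=\Scal_{h_i}-\kappa$. If $\rho_i\equiv0$, set $g_i:=h_i$. Otherwise let $g_i\in\MM_\kappa(M)$ be given by Proposition~\ref{prop:exact}. The bound
\begin{equation}\label{eq:final-bound}
 |\on(g_i-h_i)|_{h_i}\leq2\sqrt{(n+1)\rho_i}+1
\end{equation}
does not depend on the parameter $\eps$ of that proposition, and $\rho_i$ is bounded near $K_i$. Taking $\eps$ small after $h_i$ is fixed, we therefore obtain
\begin{gather}
 \sup_M|g_i-g|_g\to0,\qquad g_i-h_i\to0\quad\text{in }C^{0,\alpha}_\loc,\label{eq:final-uniform}\\
 \bigl\||\on(g_i-h_i)|_{h_i}-2\sqrt{\rho_i}\bigr\|_{L^p(K_i)}\leq1/i\quad\text{if }p<\infty.\label{eq:final-sharp}
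\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The condition is necessary by its definition, and sufficient by \eqref{eq:final-uniform}. Part (a) follows from (R1) and \eqref{eq:final-uniform}.

For (c), take $p=2$. By (R2) and \eqref{eq:distribution}, the nonnegative measures $\rho_i\dd\mu_{h_i}$ converge to $\cS_g-\kappa\dd\mu_g$ as distributions. So they are locally bounded and converge as Radon measures. Now use \eqref{eq:final-sharp} and (R2). We record that
\begin{equation}\label{eq:positive}
 \cS_g-\kappa\dd\mu_g\geq0.
\end{equation}

For (b), we first concentrate the defect $\rho_i>0$ on a small set. Let $\phi_j$ be a locally finite partition of unity with compact supports in charts, and let $x_j$ be one coordinate function of the $j$-th chart. Let $J$ be the finite set of indices with $\supp\phi_j\cap K_i\neq\varnothing$. Since $p/2<1$, there are smooth $1$-periodic functions $\theta>0$ of mean one for which $\int_0^1\theta^{p/2}$ is arbitrarily small. Let $F$ be periodic with $F''=1-\theta$, and set
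\[
 u:=1+\lambda^{-2}\sum_{j\in J}\frac{\phi_j\rho_i}{c_n|dx_j|_{h_i}^2}F(\lambda x_j).
\]
Then $u-1$ has fixed compact support and tends to zero in $C^1$ as $\lambda\to\infty$. By \eqref{eq:conformal}, the metric $u^{4/(n-2)}h_i$ satisfies
\[
 \Scal-\kappa=\rho_i\Bigl(\sum_{j\in J}\phi_j\,\theta(\lambda x_j)+\sum_{j\notin J}\phi_j\Bigr)+O(\lambda^{-1}),
\]
with a compactly supported error. Choose first $\theta$ and then $\lambda$, so that this function is positive and the integral of its $(p/2)$-th power over $K_i$ is at most $1/i$. Replace $h_i$ by this metric before constructing $g_i$. Then \eqref{eq:final-sharp} and (R2) give $g_i\to g$ in $W^{1,p}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Then $g\in W^{1,p}_\loc$ and $\Scal_g\geq\kappa$ in the $C^0$ sense. Since $p/2>1$, a subsequence of $|\on(g_i-g)|_g^2$ converges weakly in $L^{p/2}_\loc$, or weak-* if $p=\infty$, to a function $\nu$. By \eqref{eq:positive} and Lemma~\ref{lem:defect},
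\[
 0\leq4(\cS_g-\kappa\dd\mu_g)\leq\nu\dd\mu_g.
\]
This proves (ii). If we start with a subsequence that realizes the lower limit in \eqref{eq:lower}, then weak lower semicontinuity of the norm proves \eqref{eq:lower}.

Assume (ii). By Proposition~\ref{prop:flow}, $\Scal_g\geq\kappa$ in the $C^0$ sense, so the sequence $g_i$ above is defined and satisfies \eqref{eq:final-uniform}. If $p=\infty$, then $\on h_i$ and $\rho_i$ are locally uniformly bounded by (R1) and (R3), and \eqref{eq:final-bound} gives (i). If $p<\infty$, then $\on h_i\to\on g$ and $\sqrt{\rho_i}\to\sqrt{\Scal_g-\kappa}$ in $L^p_\loc$, by (R2) and (R3). So \eqref{eq:final-sharp} gives \eqref{eq:optimal}, and with it (i). Finally, $g_i\geq g/2$ on $M$ for large $i$, so $g_i$ is complete when $g$ is.
\end{proof}

\end{document}
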